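\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}

\title{Lipschitz types of real algebraic curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which H\"older semicomplexes come from germs of real analytic curves, which solves a problem raised by Birbrair in 2000. The answer is a cancellation test, governed by the powers of $2$ in the denominators of the contact exponents. Every semicomplex which passes the test is realized by a plane algebraic curve. We also solve the corresponding problem for the inner metric of surfaces: a closed subanalytic surface germ is inner bi-Lipschitz equivalent to a real algebraic germ if and only if it is homeomorphic to one.
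\end{abstract}

\maketitle

\section{Introduction}

To decide which singularities can be described by equations alone, without inequalities, is a classical problem of real algebraic geometry. Its topological form is well understood in low dimension. D. Sullivan \cite{su} showed that the links of a real analytic set have even Euler characteristic. By work of R. Benedetti and M. Ded\`o \cite{bd} and of S. Akbulut and H. King \cite{ak}, there is no other restriction in dimension at most two. The same question may be asked about the metric structure of a singularity.

In \cite{bf}, L. Birbrair and A. Fernandes classified the germs of semi-algebraic curves up to outer bi-Lipschitz equivalence. Their invariant, the {\it H\"older semicomplex}, is the set of half-branches together with their mutual orders of contact. They proved that every H\"older semicomplex is realized by a semi-algebraic curve. Birbrair then asked for a characterization of those which are realized by {\it real analytic} curves. We refer to the recent paper of J. E. Sampaio, L. M. Sousa and E. F. de Souza \cite{sss} for this problem. These authors solve it for tangential nodal curves, that is, for unions of the zero set of a harmonic function and its tangent cone. Two coarser classifications of real analytic curves were known before: the blow-spherical one \cite{sa}, and the topological one for curves in the plane \cite{gs}.

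In this paper we solve Birbrair's problem for all real analytic curves, in any ambient dimension (Theorem \ref{thm curves}).

\medskip

The half-branches of an analytic curve come in pairs. The difficulty is that the semicomplex does not display these pairs, and that exchanging the two halves of every branch does not preserve the contacts. For instance, on the curve
\begin{equation}\label{eq intro}
y(y^2-x^3)=0
\end{equation}
one half of the line has contact $3/2$ with the cusp, while the other half is not tangent to it.

We therefore replace this exchange by a sequence of partial symmetries. Over the field of real Puiseux series, the link of a curve is a finite set. For each $k$, a Galois involution acts isometrically on the part of this set coming from the branches whose multiplicity is not divisible by $2^{k+1}$. The main observation is that, for $k\geq 1$, the fixed point set of this involution can be computed from the contacts alone, by cancelling pairs of isomorphic clusters. We call the result of this cancellation the {\it $k$-core}. A semicomplex is {\it balanced} if these cancellations can be performed for $k=\dots,3,2,1$, and if what remains splits into pairs of isomorphic tangent clusters. We prove that the semicomplexes of analytic curves are exactly the balanced ones, and that all of them are realized by plane algebraic curves defined over $\Q$.

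This also yields new invariants. The multiplicity mod $2$ of a real analytic curve is known to be a metric invariant (see \cite{v2,sa}). We show that, for every $k$, so is the number of branches whose multiplicity is $2^k$ times an odd integer (Corollary \ref{cor invariants}).

\medskip

For surfaces, Birbrair \cite{b1} classified the germs up to inner bi-Lipschitz equivalence by means of {\it H\"older complexes}. These are finite graphs whose edges carry rational exponents. Birbrair and M. Sobolevsky \cite{bs} realized each of them by a semi-algebraic germ. We prove that a H\"older complex is realized by a real algebraic germ if and only if its graph satisfies Sullivan's parity conditions (Theorem \ref{thm surfaces}). Thus, in contrast with the case of curves, the exponents are arbitrary. The same Galois involutions provide rational functions which are concentrated in a single sector of a surface, and these allow us to prescribe the exponents one at a time. We do not treat the outer metric of surfaces, nor germs of higher dimension.

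\medskip

The use of the link over the Puiseux series in metric geometry is taken from G. Valette \cite{v1}. The description of real branches by trees of Puiseux expansions is classical (see for instance \cite{kp}). The idea of replacing a half-branch by a thin cusp is familiar in algebraic approximation \cite{ffw}, and the use of an inversion to produce a compact algebraic set is borrowed from \cite{ak}.

\medskip

\noindent {\bf Content of the paper.} In section 2 we define cores and balanced semicomplexes. Section 3 describes the link of an analytic curve and its symmetries. The main theorem is proved in section 4, and section 5 is devoted to surfaces. In the last section we run the test on some examples.

\medskip

\noindent {\bf Notations and conventions.} All germs are taken at the origin. The {\bf outer} metric of a subset of $\R^n$ is the restriction of the Euclidean distance, and the {\bf inner} metric is given by the infimum of the lengths of paths in this subset. We write $f\approx g$ if $f/g$ and $g/f$ are bounded. Given a nonzero rational number $q$, we denote by $\nu(q)$ the exponent of $2$ in the denominator of $q$, written in lowest terms, and we set $\nu(0)=0$. Thus $\nu(5/3)=0$, $\nu(3/2)=1$ and $\nu(7/12)=2$. For basic facts about semi-algebraic and subanalytic sets we refer to \cite{bcr,bm}.

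\section{H\"older semicomplexes and their cores.}

\subsection{Contacts.}
A closed subanalytic germ $C$ of dimension one is the union of finitely many half-branches. A half-branch $a$ meets each small sphere of radius $r$ in one point $a(r)$. The {\bf contact} of two distinct half-branches is the rational number $\alpha(a,b)\geq 1$ such that
$$|a(r)-b(r)|\approx r^{\alpha(a,b)}.$$

\begin{df}
A {\bf H\"older semicomplex} is a finite set $V$ with a symmetric function $\alpha:V\times V\to \Q_{\geq 1}\cup\{\infty\}$, which is infinite exactly on the diagonal and satisfies
$$\alpha(a,c)\geq \min(\alpha(a,b),\alpha(b,c)).$$
A map which preserves $\alpha$ is said to be {\bf isometric}, and an {\bf isomorphism} is an isometric bijection. Subsets of $V$ are endowed with the restriction of $\alpha$.
\end{df}

The half-branches of $C$ constitute a H\"older semicomplex $V(C)$. Two germs $C$ and $C'$ are outer bi-Lipschitz equivalent if and only if $V(C)$ and $V(C')$ are isomorphic \cite{bf,b2}.

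\begin{rk}\label{rk parameter}
Contacts may be computed with another parameter than the norm. Let $\rho$ be a Lipschitz function with $\rho(0)=0$, which restricts to a nonnegative bi-Lipschitz parameter on $a$ and on $b$. Take $p\in a$ and $p'\in b$ with $\rho(p)=\rho(p')$, and let $p''$ be a point of $b$ closest to $p$. Then $|p'-p''|\approx|\rho(p)-\rho(p'')|$, which is at most a constant times $|p-p''|$. Hence $|p-p'|\approx d(p,b)$, and the latter quantity does not depend on $\rho$.
\end{rk}

\subsection{Cores.}
Let $V$ be a H\"older semicomplex. For every $q$, the relation $\alpha(a,b)>q$ is an equivalence relation, whose classes we call the {\bf $q$-clusters}. The $1$-clusters of $V(C)$ gather the half-branches having the same tangent half-line.

If $V$ has at least two points, its {\bf height} is the smallest value $q$ of $\alpha$, and its {\bf blocks} are its $q$-clusters. There are at least two blocks, and points lying in different blocks have contact exactly $q$. We say that $V$ has {\bf level at most $k$} if $\nu(q)\leq k$ for every finite value $q$ of $\alpha$.

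\begin{df}\label{df core}
Let $k\geq 1$ and let $V$ have level at most $k$. We define the {\bf $k$-cores} of $V$, which are subsets of $V$, by induction on the number of points. If $V$ has at most one point, its only $k$-core is $V$. Otherwise, let $q$ be the height of $V$.
\begin{enumerate}
\item If $\nu(q)<k$, a $k$-core of $V$ is obtained by choosing a $k$-core of each block and taking the union.
\item If $\nu(q)=k$, we require that the blocks can be grouped in pairs of isomorphic blocks, with at most one block left over. If no block is left over, the $k$-core is empty. Otherwise, a $k$-core of $V$ is a $k$-core of the block which is left over.
\end{enumerate}
If this requirement fails at some stage of the recursion, $V$ has no $k$-core.
\end{df}

\begin{lem}\label{lem unique}
A $k$-core has level at most $k-1$. Isomorphic semicomplexes have isomorphic $k$-cores, whatever choices are made.
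\end{lem}

\begin{proof}
We argue by induction on the number of points. In case (1), an isomorphism matches the blocks. The core is determined by the cores of the blocks, since the contact between different blocks is $q$, and we have $\nu(q)<k$. In case (2), a block is left over if and only if some isomorphism class of blocks occurs an odd number of times. This class is then unique, and it is the class of the remaining block. Both assertions follow.
\end{proof}

\begin{df}\label{df balanced}
Let $V$ have level at most $K$. We say that $V$ is {\bf balanced} if there are subsets
\begin{equation}\label{eq chain}
V=V_K\supset V_{K-1}\supset\dots\supset V_0
\end{equation}
such that $V_{k-1}$ is a $k$-core of $V_k$ for $1\leq k\leq K$, and such that the $1$-clusters of $V_0$ can be grouped in pairs of isomorphic clusters. The set $V_0$ may be empty.
\end{df}

A semicomplex of level at most $k-1$ is its own $k$-core, so that the choice of $K$ is irrelevant. By Lemma \ref{lem unique}, the $V_k$'s are determined by $V$ up to isomorphism. In particular the test requires no search: any sequence of choices gives the answer.

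\section{The link of a real analytic curve.}

\subsection{The involutions $\sigma_k$.}
Let $\Pu$ be the ring of real Puiseux series $\sum c_qT^q$ with nonnegative exponents. The order of an element of $\Pu^n$ is the smallest exponent occurring in its components. For $k\geq 0$, let $\Pu_k$ be the subring of the series all of whose exponents satisfy $\nu(q)\leq k$.

For such an exponent we may write $2^kq=p/d$ with $d$ odd, and the parity of $p$ depends only on $q$ and $k$. We define an involution of $\Pu_k$, acting term by term, by
$$\sigma_k(T^q):=(-1)^pT^q.$$
We let it act componentwise on $\Pu_k^n$. It is linear and preserves the order.

If $k\geq 1$, then $\sigma_k$ changes the sign of $T^q$ exactly when $\nu(q)=k$. Hence its fixed point set is $\Pu_{k-1}$, and in particular it fixes $T$. On the other hand, $\sigma_0(T)=-T$.

A finite subset of $\Pu^n$ whose elements have order at least $1$ will be regarded as a H\"older semicomplex, with $\alpha(\lambda,\mu):=\ord(\lambda-\mu)$.

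\subsection{The link.}
A germ $C\subset\R^n$ of real analytic curve is the union of finitely many {\bf branches}, which meet only at the origin. Choose linear coordinates $(x,y)\in\R\times\R^{n-1}$ such that $x$ does not vanish identically on the tangent line of any branch. By the Puiseux theorem, each branch $B$ has an injective analytic parametrization
\begin{equation}\label{eq param}
\gamma(s)=(\varepsilon s^m,\varphi(s)),\qquad \varepsilon=\pm1,\quad \ord\varphi\geq m,
\end{equation}
where $m$ and the exponents of $\varphi$ have no common divisor other than $1$. The integer $m$ is the {\bf multiplicity} of $B$. The {\bf level} of $B$ is the exponent of $2$ in $m$.

The two halves of $B$, parametrized by $T=|x|$, give two points $\gamma(T^{1/m})$ and $\gamma(-T^{1/m})$ of $\Pu^n$. We denote by $\lambda_a$ the point attached in this way to a half-branch $a$. The set $L(C)$ of all these points is the {\bf link} of $C$. By Remark \ref{rk parameter}, the map $a\mapsto\lambda_a$ is an isomorphism from $V(C)$ onto $L(C)$.

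\begin{lem}\label{lem conjugate}
Let $B$ be a branch of level $k$. The two points of $L(B)$ belong to $\Pu_k^n$ and are exchanged by $\sigma_k$. If $k\geq1$, they do not belong to $\Pu_{k-1}^n$.
\end{lem}

\begin{proof}
Write $m=2^kd$ with $d$ odd. Then $T^{i/m}\in\Pu_k$ and $\sigma_k(T^{i/m})=(-1)^iT^{i/m}$, which gives the first assertion. If $k\geq 1$ then $m$ is even. Some exponent $i$ of $\varphi$ is therefore odd, and $\nu(i/m)=k$.
\end{proof}

Conversely, we may recover a branch from one of its halves.

\begin{lem}\label{lem branch}
Let $\lambda=(\varepsilon T,y)\in\Pu^n$ be convergent, with $\varepsilon=\pm1$ and $\ord y\geq1$. Let $k$ be the least integer such that $\lambda\in\Pu_k^n$. Then there is a real analytic branch $B$ with $L(B)=\{\lambda,\sigma_k\lambda\}$. If $y$ is a finite sum with rational coefficients, $B$ is the germ of a real algebraic curve defined over $\Q$.
\end{lem}

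\begin{proof}
Let $m$ be the least common denominator of the exponents of $\lambda$. The exponent of $2$ in $m$ is $k$. Substituting $s$ for $T^{1/m}$ in $\lambda$, we get a map $\gamma$ as in (\ref{eq param}). Since its exponents are coprime, $\gamma$ is injective on a small disk of $\C$, and its image is a complex analytic branch. As $\gamma$ commutes with complex conjugation, the real points of this branch are the images of the real values of $s$. They form the required germ $B$, by Lemma \ref{lem conjugate}.

If $\gamma$ is a polynomial map with rational coefficients, then $\gamma:\C\to\C^n$ is finite and $\gamma^{-1}(0)=\{0\}$. Its image is thus an algebraic curve defined over $\Q$, whose germ at the origin is the above complex branch.
\end{proof}

\section{Realization of H\"older semicomplexes}

\subsection{Some preliminary lemmas.}
The first lemma explains the definition of the cores.

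\begin{lem}\label{lem descent}
Let $k\geq1$ and let $S\subset\Pu_k^n$ be a finite $\sigma_k$-invariant set of elements of order at least $1$. Then $S\cap\Pu_{k-1}^n$ is a $k$-core of $S$.
\end{lem}

\begin{proof}
We proceed by induction on the number of points. If $S$ has at most one point, it is fixed pointwise and there is nothing to prove. Otherwise, let $q$ be the height of $S$. All the points of $S$ have the same terms of order less than $q$. Hence the blocks are the nonempty sets
$$S_c:=\{\lambda\in S:\text{ the coefficient of $T^q$ in $\lambda$ is $c$}\},\qquad c\in\R^n.$$

If $\nu(q)<k$, every block is invariant. We apply the induction hypothesis to each of them and conclude by (1) of Definition \ref{df core}.

If $\nu(q)=k$, then $\sigma_k$ is an isomorphism from $S_c$ onto $S_{-c}$. The blocks with $c\neq0$ are thus grouped in isomorphic pairs, and they contain no fixed point. The set $S_0$, if it is nonempty, is invariant and is the block left over. We apply the induction hypothesis to it and conclude by (2).
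\end{proof}

We now prove a converse. Let $\A_k\subset\Pu_k$ be the set of finite sums $\sum c_qT^q$ with rational coefficients, all of whose exponents satisfy $q>1$ and $\nu(q)\leq k$. It is stable under $\sigma_k$.

\begin{lem}\label{lem embed}
Let $V$ have level at most $k$, and assume that all its contacts are greater than some $q\geq 1$. Then there is an isometric map $V\to\A_k$ all of whose values have order greater than $q$.
\end{lem}

\begin{proof}
For each finite value $s$ of $\alpha$, number the $s$-clusters of $V$, and let $n_s(a)$ be the number of the one containing $a$. Two distinct points $a$ and $b$ satisfy $n_s(a)=n_s(b)$ exactly when $s<\alpha(a,b)$. Hence $a\mapsto\sum_s n_s(a)T^s$ has the required properties.
\end{proof}

\begin{prop}\label{prop ascent}
Let $k\geq1$. Let $V$ have level at most $k$ and all its contacts greater than $1$, and let $W$ be a $k$-core of $V$. Then every isometric map $f:W\to\A_{k-1}$ extends to an isometric map $g:V\to\A_k$ such that $g(V)$ is $\sigma_k$-invariant and
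\begin{equation}\label{eq fixed}
g(V)\cap\A_{k-1}=f(W).
\end{equation}
\end{prop}

\begin{proof}
Equality (\ref{eq fixed}) follows from the other properties. Indeed, its left-hand side contains $f(W)$, and by Lemmas \ref{lem descent} and \ref{lem unique} it has as many points as $W$.

We construct $g$ by induction on the number of points. If $V$ has at most one point then $W=V$. Otherwise, let $q>1$ be the height of $V$.

Let us first make an observation. Assume that $B$ is a block and that $g_B:B\to\A_k$ is an isometric map with invariant image. As the contacts in $B$ are greater than $q$, all the values of $g_B$ have the same terms of order at most $q$. We denote by $p_B$ the sum of these terms. Since $\sigma_k$ commutes with truncation and preserves $g_B(B)$, it fixes $p_B$. Hence $p_B\in\A_{k-1}$.

\medskip

\noindent\underline{\it First case:} $\nu(q)<k$. For each block $B$, the set $W\cap B$ is a $k$-core of $B$. By the induction hypothesis, the restriction of $f$ to this set extends to an isometric map $g_B:B\to\A_k$ with invariant image.

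Consider the blocks which meet $W$. For these, $p_B$ is the truncation of a value of $f$. As $f$ is isometric, we can write
$$p_B=p+c_BT^q,$$
where $p\in\A_{k-1}$ has only terms of order less than $q$ and does not depend on $B$, and where the $c_B$'s are pairwise distinct. If $W$ is empty we set $p:=0$.

For the other blocks, choose rational numbers $c_B$ in such a way that all the $c_B$'s remain distinct, and replace $g_B$ by
$$g_B-p_B+p+c_BT^q.$$
This is a translation by an element of $\A_{k-1}$, so that the image is still invariant. Points of different blocks are now sent to series whose difference has order exactly $q$. The $g_B$'s therefore fit together into the desired map $g$.

\medskip

\noindent\underline{\it Second case:} $\nu(q)=k$. Let $(B_i,B_i')$, $1\leq i\leq l$, be the pairs of isomorphic blocks used in the construction of $W$. If a block $B_0$ is left over, then $W$ is a $k$-core of $B_0$. We extend $f$ to $B_0$ by the induction hypothesis and set $p:=p_{B_0}$. If no block is left over, then $W$ is empty and we set $p:=0$. In both cases $p$ belongs to $\A_{k-1}$, and hence has no term in $T^q$.

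By Lemma \ref{lem embed}, there are isometric maps $e_i:B_i\to\A_k$ whose values have order greater than $q$. Given isomorphisms $\theta_i:B_i\to B_i'$, set for $a\in B_i$:
$$g(a):=p+iT^q+e_i(a),\qquad g(\theta_i(a)):=p-iT^q+\sigma_k(e_i(a)).$$
These two series are exchanged by $\sigma_k$, so that $g(V)$ is invariant. The map $g$ is isometric on each block. All its values have the same terms of order less than $q$, and the coefficient of $T^q$ is $0$, $i$ and $-i$ on $B_0$, $B_i$ and $B_i'$ respectively. Thus $g$ is isometric.
\end{proof}

\subsection{The main result.}

\begin{thm}\label{thm curves}
For a nonempty H\"older semicomplex $V$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $V$ is isomorphic to $V(C)$ for some germ $C$ of real analytic curve in some $\R^n$.
\item[$(ii)$] $V$ is isomorphic to $V(C)$ for some germ $C$ of real algebraic curve in $\R^2$, defined over $\Q$.
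\item[$(iii)$] $V$ is balanced.
\end{enumerate}
Moreover, for any curve $C$ as in $(i)$, the term $V_k$ of (\ref{eq chain}) is isomorphic to the semicomplex of the union of the branches of $C$ of level at most $k$.
\end{thm}

\begin{proof}
Clearly $(ii)$ implies $(i)$.

\medskip

\noindent $(i)$ implies $(iii)$: We identify $V$ with $L(C)$. Let $K$ be at least the level of every branch, and set $V_k:=L(C)\cap\Pu_k^n$. By Lemma \ref{lem conjugate}, $V_k$ is the link of the union of the branches of level at most $k$. It is $\sigma_k$-invariant, since $\sigma_k$ exchanges the halves of each branch of level $k$ and fixes the halves of the branches of lower level. By Lemma \ref{lem descent}, $V_{k-1}$ is a $k$-core of $V_k$ for $k\geq1$.

Finally, $\sigma_0$ is an isometric involution of $V_0$. It changes the sign of the first coordinate $\pm T$, so that $\alpha(\lambda,\sigma_0\lambda)=1$ for all $\lambda\in V_0$. It therefore leaves no $1$-cluster invariant, and groups these clusters in isomorphic pairs. Hence $V$ is balanced. In view of Lemma \ref{lem unique}, this also proves the last assertion of the theorem.

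\medskip

\noindent $(iii)$ implies $(ii)$: Fix a chain (\ref{eq chain}). For each $1$-cluster $U$ of $V$, set $U_k:=U\cap V_k$. Then $U_{k-1}$ is a $k$-core of $U_k$ for $k\geq1$. This is trivial if $V_k$ meets at most one $1$-cluster. Otherwise $V_k$ has height $1$, and it follows from (1) of Definition \ref{df core}.

We are going to define, for each $U$, a vector $d_U\in\Q^2$ and an isometric map $f_U:U\to\A_K$. The nonempty sets $U_0$ are the $1$-clusters of $V_0$, and are grouped in isomorphic pairs. For each such pair $(U_0,U_0')$, choose an isometric map $f_U:U_0\to\A_0$ (Lemma \ref{lem embed}), and then an isometric map $f_{U'}:U'_0\to\A_0$ with image $\sigma_0(f_U(U_0))$. Set
$$d_U:=(1,c),\qquad d_{U'}:=(-1,-c),$$
where $c$ is a positive integer. If $U_0$ is empty, start with the empty map and set $d_U:=(1,c)$. We take a new integer $c$ at each of these choices, so that all the vectors $d_U$ are distinct.

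Applying Proposition \ref{prop ascent} for $k=1,\dots,K$ successively, we extend each $f_U$ to an isometric map $U\to\A_K$. By construction $f_U(U)\cap\A_k=f_U(U_k)$ for every $k$, and this set is $\sigma_k$-invariant if $k\geq 1$. For $a\in U$ let
$$\lambda_a:=T\,d_U+(0,f_U(a))\in\Pu_K^2.$$
The values of $f_U$ have order greater than $1$ and the $d_U$'s are distinct. Therefore $a\mapsto\lambda_a$ is an isomorphism from $V$ onto a subset $S$ of $\Pu_K^2$.

For every $k\geq 0$, the set $S\cap\Pu_k^2=\{\lambda_a:a\in V_k\}$ is $\sigma_k$-invariant. For $k\geq1$ this holds because $\sigma_k$ fixes $T$. For $k=0$ it results from the choice of $d_{U'}$ and $f_{U'}$.

Now let $\lambda\in S$ and let $k$ be the least integer such that $\lambda\in\Pu_k^2$. Lemma \ref{lem branch} provides a plane algebraic curve defined over $\Q$, whose germ at the origin has link $\{\lambda,\sigma_k\lambda\}$. This link is contained in $S$. The union $C$ of these finitely many curves thus satisfies $L(C)=S$, as required.
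\end{proof}

\begin{cor}\label{cor invariants}
Let $C$ and $C'$ be outer bi-Lipschitz equivalent germs of real analytic curves, and let $k\geq0$. Then the unions of their branches of level at most $k$ are outer bi-Lipschitz equivalent. In particular, $C$ and $C'$ have the same number of branches whose multiplicity is $2^k$ times an odd integer.
\end{cor}

\begin{proof}
The first assertion follows from the last assertion of the theorem and from the classification of \cite{bf}. The number of branches of level $k$ is half the number of points of $V_k\setminus V_{k-1}$, where $V_{-1}:=\emptyset$.
\end{proof}

Nothing more can be said about the multiplicity of a single branch. Indeed, for $d$ odd the branch $y^d=x^{d+1}$ is equivalent to a line. For $k\geq 1$, the branch $(s^{2^kd},s^{(2^k+1)d}+s^{2^{k+1}d+1})$ has multiplicity $2^kd$, and its two halves have contact $1+2^{-k}$ for every odd $d$.

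\begin{rk}
The test can be performed in polynomial time. The clusters of $V$ form a rooted tree whose nodes are labelled by the contacts, and the isomorphism classes of its subtrees are obtained by sorting, starting from the leaves. Only the integers $k$ of the form $\nu(\alpha(a,b))$ need to be considered, and their number is less than the number of points of $V$.
\end{rk}

\section{The inner geometry of real algebraic surfaces.}

\subsection{H\"older complexes.}
A {\bf sector} is a subanalytic germ which is subanalytically homeomorphic to the cone over a closed interval. A {\bf H\"older complex} is a pair $(\Gamma,\beta)$, where $\Gamma$ is a finite graph without loops and $\beta$ assigns a rational number $\beta_e\geq 1$ to each edge $e$. We use the two following results of Birbrair \cite{b1,b2}.

First, every sector is inner bi-Lipschitz equivalent to
$$T_b:=\{(x,y)\in\R^2:x\geq0,\ 0\leq y\leq x^b\}$$
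for a unique rational number $b\geq1$, called its {\bf exponent}. Let us say that a germ $X$ {\bf realizes} $(\Gamma,\beta)$ if there is a subanalytic homeomorphism from the cone over $\Gamma$ onto $X$, which maps the cone over each edge $e$ onto a sector of exponent $\beta_e$. By the conic structure theorem, every closed subanalytic germ of dimension at most two realizes some H\"older complex.

Second, two germs which realize the same H\"older complex are inner bi-Lipschitz equivalent. We allow isolated vertices. They correspond to half-branches attached to the rest of the germ at the origin only, and play no role in this statement.

We shall compute exponents by means of the following lemma.

\begin{lem}\label{lem exponent}
Let $E$ be a semi-algebraic sector contained in a cone $\{|y|\leq Cy_0\}$, where $y_0$ is the first coordinate. If the length of $E\cap\{y_0=t\}$ is $\approx t^b$, then $E$ has exponent $b$.
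\end{lem}

\begin{proof}
Let $\nabla y_0$ be the gradient of $y_0$ on the regular part of $E$. We claim that $|\nabla y_0|\geq 1/(2C)$ near the origin. If not, curve selection gives an analytic arc $\gamma(s)=s^jv+\cdots$ in the regular part, with $v\neq0$, along which this inequality fails. But along this arc $|\nabla y_0|\geq|\gamma_0'|/|\gamma'|$, and this ratio tends to $v_0/|v|\geq1/C$.

By the coarea formula, the area of $E\cap\{y_0\leq t\}$ is therefore $\approx t^{b+1}$. The inner distance from $y\in E$ to the origin is $\approx|y|\approx y_0$, because $E$ is a finite union of germs on which the inner and outer metrics are equivalent \cite{ko}. Hence the inner ball of radius $t$ about the origin has area $\approx t^{b+1}$. This order is preserved by inner bi-Lipschitz homeomorphisms, and it is $t^{b'+1}$ for $T_{b'}$.
\end{proof}

\subsection{Rational functions concentrated in a sector.}
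Let $Z\subset\R^n$ be a closed semi-algebraic set of dimension at most two containing the origin, and let $\Gamma$ be a graph without loops homeomorphic to its link. Fix a semi-algebraic conic structure which preserves the distance to the origin \cite[9.3.6]{bcr}. For each edge $e$, let $Z_e$ be the corresponding sector, and let $Z'_e$ be the part of $Z$ which corresponds to the complement of the open edge. Thus $Z'_e$ is closed, and contains the two sides of $Z_e$ and all the other sectors. The intersection of $Z_e$ with a small sphere is an arc with endpoints in $Z'_e$. We set $\tau(z):=|z|^2$.

\begin{lem}\label{lem bump}
For every edge $e$ and every integer $N\geq 1$, there are a polynomial $Q\geq 0$ on $\R^n$ and an integer $M\geq 1$ such that the function
$$\psi:=\frac{\tau^M}{\tau^M+Q}:\R^n\setminus\{0\}\to(0,1]$$
satisfies, near the origin, $\psi\leq\tau^N$ on $Z'_e$ and $\psi\geq1/2$ on some half-branch contained in $Z_e$.
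\end{lem}

\begin{proof}
We first construct a real analytic branch which has one half in $Z_e$ and meets $Z'_e$ at the origin only.

Choose a semi-algebraic half-branch $a\subset Z_e$ such that $a\cap Z'_e=\{0\}$. There is $q_0\geq1$ such that
\begin{equation}\label{eq far}
d(a(r),Z'_e)\geq r^{q_0}
\end{equation}
for $r$ small. Take a first coordinate $x$ which is positive on the tangent half-line of $a$. Parametrizing $a$ by $T=x$, we get a convergent series $\lambda_a$, which belongs to $\Pu_j^n$ for some $j$. Choose a rational number $q>q_0$ with $\nu(q)>j$.

The arc $Z_e\cap\{|z|=r\}$ joins $a(r)$ to $Z'_e$. By (\ref{eq far}), it contains a point at distance $r^q$ from $a(r)$. By curve selection, there is thus a semi-algebraic half-branch $b\subset Z_e$ with $\alpha(a,b)=q$. It has the same tangent half-line as $a$, and $\ord(\lambda_b-\lambda_a)=q$.

Let $k$ be the least integer such that $\lambda_b\in\Pu_k^n$. The exponent $q$ cannot occur in $\lambda_a$, so that it occurs in $\lambda_b$. Hence $k>j$, and $\sigma_k$ fixes $\lambda_a$. By Lemma \ref{lem branch}, $b$ is one half of an analytic branch $B$ whose other half is given by $\sigma_k\lambda_b$, and
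$$\ord(\sigma_k\lambda_b-\lambda_a)=\ord\sigma_k(\lambda_b-\lambda_a)=q.$$
Both halves of $B$ thus have contact $q>q_0$ with $a$. By (\ref{eq far}), the germ of $B\cap Z'_e$ reduces to the origin.

\medskip

Write $B=G^{-1}(0)$, where $G$ is a germ of analytic map. By the \L ojasiewicz inequality \cite{bm}, there is an integer $l\geq 1$ such that $|G|^2\geq4\tau^l$ on $Z'_e$ near the origin. Set $M:=l+N$. Let $\widetilde G$ be the Taylor polynomial of $G$ of degree $M$, so that $|G-\widetilde G|^2\leq\tau^M$ near the origin, and set $Q:=|\widetilde G|^2$.

On $b$ we have $G=0$. Hence $Q\leq\tau^M$ and $\psi\geq1/2$. On $Z'_e$ we have $|\widetilde G|\geq2\tau^{l/2}-\tau^{M/2}\geq\tau^{l/2}$, so that $\psi\leq\tau^{M-l}=\tau^N$.
\end{proof}

\subsection{Realization of H\"older complexes.}

\begin{thm}\label{thm surfaces}
For a H\"older complex $(\Gamma,\beta)$, the following are equivalent.
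\begin{enumerate}
\item[$(i)$] It is realized by a germ of real analytic set.
\item[$(ii)$] It is realized by a germ of real algebraic set.
\item[$(iii)$] Every vertex of $\Gamma$ has even degree, and the Euler characteristic $\chi(\Gamma)$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $(ii)$ implies $(i)$. In the cone over $\Gamma$, the link of the apex is $\Gamma$. The link at a point of the ray over a vertex of degree $d$ is the suspension of $d$ points, whose Euler characteristic is $2-d$. The other links are circles. Since the links of a real analytic set have even Euler characteristic \cite{su}, $(i)$ implies $(iii)$.

Assume $(iii)$. By the same computation, all the links of the suspension of $\Gamma$ have even Euler characteristic. A compact polyhedron of dimension at most two with this property is homeomorphic to a real algebraic set \cite{bd,ak}. In these dimensions, homeomorphic polyhedra have homeomorphic links at corresponding points. We thus get a compact real algebraic set $Z\subset\R^n$ whose link at the origin is homeomorphic to $\Gamma$. We are going to embed $Z$ in another way, so as to give the right exponent to each sector.

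\medskip

\noindent\underline{\it First step: a semi-algebraic model.} Let $D\geq 1$ be an integer such that all the $D\beta_e$'s are integers, and let $\kappa\geq2$ be an integer greater than all the $\beta_e$'s. Apply Lemma \ref{lem bump} to each edge, with $N=D\kappa$. We get functions $\psi_e=\tau^{M_e}/(\tau^{M_e}+Q_e)$. Set $F(0):=0$ and, for $z\neq0$:
$$F(z):=\big(\tau^D,\ \tau^{D\kappa}z,\ (\tau^{D\beta_e}\psi_e(z))_e\big).$$
We denote by $(y_0,y',(y_e)_e)$ the coordinates in the target.

The map $F$ is semi-algebraic and continuous. It is injective, since $z=y'/y_0^\kappa$ for $z\neq0$. As $Z$ is compact, $F$ is a homeomorphism from $Z$ onto $Y:=F(Z)$. Furthermore, since $\beta_e\geq1$, the set $Y$ lies in a cone
$$\Lambda:=\{|y|\leq Cy_0\}.$$

Let us compute the exponent of the sector $F(Z_e)$. For $t$ small, the set
$$I_t:=F(Z_e)\cap\{y_0=t\}$$
is the image of the intersection of $Z_e$ with a sphere, and hence is an arc. On $I_t$ we have $|y'|\leq t^\kappa$. For $e'\neq e$ we also have $0\leq y_{e'}\leq t^{\kappa}$, because $Z_e\subset Z'_{e'}$. The coordinate $y_e$ lies between $0$ and $t^{\beta_e}$. It is at least $t^{\beta_e}/2$ at some point of $I_t$, and at most $t^{\beta_e+\kappa}$ at the endpoints. The diameter of $I_t$ is therefore $\approx t^{\beta_e}$.

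As the family $(I_t)$ is semi-algebraic, the number of arcs of monotonicity of each coordinate on $I_t$ is bounded independently of $t$. The length of $I_t$ is thus $\approx t^{\beta_e}$ as well. By Lemma \ref{lem exponent}, $F(Z_e)$ has exponent $\beta_e$. Hence $Y$ realizes $(\Gamma,\beta)$.

\medskip

\noindent\underline{\it Second step: an algebraic model.} The Zariski closure of $Y$ could have additional points near the origin. To avoid them, we first send the origin to infinity. For $z\neq0$ set
$$w(z):=\frac{F(z)}{\tau^{2D}}=\big(\tau^{-D},\ \tau^{D(\kappa-2)}z,\ (\tau^{D\beta_e-2D}\psi_e(z))_e\big).$$
The point $z$ is a polynomial function of $w=w(z)$, namely $z=w_0^{\kappa-2}w'$. With $z$ standing for this polynomial in $w$, the set $W:=w(Z\setminus\{0\})$ is described by the conditions
$$z\in Z,\qquad w_0\,\tau(z)^D=1,\qquad w_e\big(\tau(z)^{M_e}+Q_e(z)\big)=w_0^2\,\tau(z)^{D\beta_e+M_e}.$$
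Indeed, the second equation forces $z\neq0$ and determines $w_0$. The relation $z=w_0^{\kappa-2}w'$ then determines $w'$, and the last equations determine the $w_e$'s.

Thus $W$ is a real algebraic set, which does not contain the origin. Write $W=P^{-1}(0)$, where $P$ is a polynomial of degree at most $d$, and let $\iota(w):=w/|w|^2$. Then
$$X:=\iota(W)\cup\{0\}$$
is the zero set of the polynomial $|y|^{2d+2}P(y/|y|^2)$, and hence is algebraic.

It remains to compare $X$ and $Y$. We have $\iota(w(z))=\Theta(F(z))$, where
$$\Theta(y):=\frac{y_0^2}{|y|^2}\,y,\qquad\Theta(0):=0.$$
Therefore $X=\Theta(Y)$. The map $\Theta$ is a bijection of the convex cone $\Lambda$ which preserves each ray, and its inverse is $y\mapsto|y|^2y/y_0^2$. Both maps are positively homogeneous of degree one and smooth on $\{y_0>0\}$. Their derivatives are thus bounded on $\Lambda\setminus\{0\}$, and $\Theta$ is a semi-algebraic bi-Lipschitz homeomorphism of $\Lambda$. It preserves the exponents of the sectors, so that $X$ realizes $(\Gamma,\beta)$.
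\end{proof}

\begin{cor}
A closed subanalytic germ of dimension at most two is inner bi-Lipschitz equivalent to a real algebraic germ if and only if it is homeomorphic to a real analytic germ.
\end{cor}

\begin{proof}
The condition is clearly necessary. Conversely, let the germ realize $(\Gamma,\beta)$. The Euler characteristics of the links are topological invariants, since they are given by local homology. If the germ is homeomorphic to an analytic one, then $\Gamma$ satisfies $(iii)$. We conclude by the theorem and Birbrair's classification.
\end{proof}

\begin{rk}
The homeomorphism $\Theta\circ F:Z\to X$ is a biregular isomorphism outside the origin. Hence the construction does not affect the other singularities of $Z$. By repeating it, one can prescribe the exponents at finitely many points of any compact real algebraic surface.
\end{rk}

\section{Some examples.}

\subsection{Curves.}

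\begin{ex}
Two half-branches with contact $q$ form a balanced semicomplex if and only if $q=1$ or the denominator of $q$ is even.

More generally, if all the contacts of $V$ have odd denominators, then $V_0=V$. In this case $V$ comes from an analytic curve if and only if its $1$-clusters can be grouped in isomorphic pairs, and all the branches of such a curve have odd multiplicity.
\end{ex}

\begin{ex}
The semicomplex of the curve (\ref{eq intro}) has two $1$-clusters. One is a point, and the other consists of three points with mutual contacts $3/2$. The $1$-core retains one point in each cluster. These two points form $V_0$, and correspond to the line.
\end{ex}

\begin{ex}
Let $V$ consist of three points with mutual contacts $p>3/2$, and of a fourth point having contact $3/2$ with each of them.

If $p=9/4$, the $2$-core cancels two of the first three points, and the $1$-core cancels the two remaining points. The semicomplex is realized by the union of the branches $(s^2,s^3)$ and $(s^4,s^6+s^9)$.

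If $p=5/2$, then $V$ has level $1$, its height is $3/2$, and its two blocks are not isomorphic. There is no $1$-core, and no analytic curve has this semicomplex.
\end{ex}

\begin{ex}
Let $V=\{a,b,c,d\}$ with $\alpha(a,b)=p$ and $\alpha(c,d)=p'$, the other contacts being equal to some $q<\min(p,p')$. The test shows that $V$ comes from an analytic curve if and only if one of the following holds:
\begin{enumerate}
\item $p=p'$, and either $q=1$ or $\nu(q)\geq1$;
\item $\min(\nu(p),\nu(p'))\geq1$ and $\max(\nu(p),\nu(p'))>\nu(q)$.
\end{enumerate}
Thus $(q,p,p')=(3/2,5/2,7/2)$ does not occur, although each of the pairs $\{a,b\}$ and $\{c,d\}$ is the semicomplex of a cusp. On the other hand, $(3/2,5/2,13/4)$ is realized by the branches $(s^2,s^5)$ and $(s^4,s^6+s^{13})$.
\end{ex}

\subsection{Surfaces.}

\begin{ex}
Let $\Gamma$ consist of two vertices joined by four edges. The degrees are even and $\chi(\Gamma)=-2$. Hence any four rational exponents at least equal to $1$ are realized by an algebraic germ.

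If $\Gamma$ is a figure eight, then $\chi(\Gamma)=-1$ and no choice of exponents is realized. If we add an isolated vertex, we get the link of the Whitney umbrella, and then every choice of exponents is realized.
\end{ex}

\end{document}
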